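\documentclass{elsarticle}
\usepackage{mathptmx}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newdefinition{example}[thm]{Example}
\newproof{proof}{Proof}
\newproof{pot}{Proof of Theorem \ref{main}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\begin{frontmatter}
\title{A short proof of Zaks' conjecture for rings with zero-divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Adarbeh and Kabbaj classified the commutative rings whose quotients by nonzero finitely generated ideals are semi-regular, thereby extending Zaks' conjecture beyond integral domains. We give a short proof of their theorem. Starting from the description of semi-regular rings by coherence and double annihilators, we show that the proper quotients of such a ring are locally chained; a divisibility argument then yields the classification. The theory of Gaussian rings and of quasi-projective ideals, on which the original proof relies, is not needed.
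\end{abstract}
\end{frontmatter}

\section{Introduction}

\noindent All rings in this note are commutative with $1\neq0$, and modules are unital. A ring is \emph{coherent} when its finitely generated ideals are finitely presented. It is \emph{semi-regular}, in Matlis' terminology \cite{M85}, when each of its modules is a submodule of a flat module. The latter rings are also known as IF rings \cite{Col}, and the Noetherian ones are the quasi-Frobenius rings.

In 1966, Levy determined the Noetherian rings with self-injective proper homomorphic images \cite{Levy}. In 1985, Matlis confirmed a conjecture of Zaks by showing that Pr\"ufer domains are exactly the domains whose quotients by nonzero finitely generated ideals are semi-regular \cite[Theorem, p.~371]{M85}. In 2003, Couchot proved that the quotients of a chained ring by nonzero principal ideals are semi-regular \cite[Theorem 11]{Cou2003}. In 2016, Adarbeh and Kabbaj brought these three results together in a classification valid for all rings \cite[Theorem 2.1]{AK}. Their proof, the only one known to us, goes through seven lemmas. In the local case, it compares elements according to whether their squares vanish, bounds the number of generators of ideals, proves that the ring is Gaussian and that its finitely generated ideals are quasi-projective, and then invokes structure results on rings with the latter property.

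The purpose of this note is to prove the full classification (Theorem~\ref{main}) without these steps. For a local ring $(R,M)$, the hard direction reduces to two implications, each with a proof of a few lines:
\[
\begin{array}{c}
R/I\text{ is semi-regular for all finitely generated ideals }0\neq I\subseteq M\\[2pt]
\Downarrow\\[2pt]
R/(c)\text{ is chained for all }0\neq c\in M\\[2pt]
\Downarrow\\[2pt]
R\text{ is chained, or }M^{2}=0\text{ and }M\text{ has length }2.
\end{array}
\]

The first implication (Lemma~\ref{chain}) is a variant of \cite[Lemma 2.2]{AK}, from which we take the idea of factoring out an intersection that coherence makes finitely generated. Earlier results of this type, with hypotheses on the quotients by \emph{all} ideals, are due to Puninski, Wisbauer, and Yousif \cite{PWY} and to Facchini and Faith \cite[Theorem 1]{FF}. The simplification lies in the second implication (Lemma~\ref{pre}), which involves neither coherence nor semi-regularity and replaces Lemmas 2.3--2.7 of \cite{AK} together with the ensuing case analysis. Rings with arithmetical proper homomorphic images were studied by Boisen and Sheldon \cite{BS}; we have not been able to consult their note, and we claim no priority for the statement of Lemma~\ref{pre}. For the easy direction we follow the outline of \cite{AK}, and include proofs of the results of Matlis and Couchot that it requires.

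We write $\Max(R)$ for the set of maximal ideals of $R$, $\Ann(J)$ for the annihilator of an ideal $J$, and $l(E)$ for the composition length of a module $E$. For ideals $I$ and $J$, we put $(I:J)=\{r\in R\mid rJ\subseteq I\}$.

\section{Main result}

\noindent Two elements of a ring are \emph{comparable} if one divides the other. A ring is \emph{chained} if any two elements are comparable, that is, if its ideals are totally ordered; and $R$ is \emph{arithmetical} if $R_{M}$ is chained for all $M\in\Max(R)$. As in \cite{AK}, we say that $R$ is \emph{residually semi-regular} (resp., \emph{residually coherent}) if $R/I$ is semi-regular (resp., coherent) whenever $I$ is a nonzero finitely generated proper ideal.

\begin{thm}[{\cite[Theorem 2.1]{AK}}]\label{main}
A ring $R$ is residually semi-regular if and only if one of the following holds:
\begin{enumerate}
\item[$(\mathcal{C}_{1})$] $R$ is local, and its maximal ideal $M$ satisfies $M^{2}=0$ and $l(M)\leq2$.
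\item[$(\mathcal{C}_{2})$] $R$ is arithmetical and residually coherent, and $R_{M}$ is semi-regular for each $M\in\Max(R)$ with $\Ker(R\rightarrow R_{M})\neq0$.
\end{enumerate}
\end{thm}

The only fact about semi-regular rings that the proof takes from the literature is their classical ideal-theoretic description \cite[Proposition 4.1]{M85} (see also \cite[Theorem 2]{Col}): \emph{a ring $A$ is semi-regular if and only if it is coherent and}
\begin{equation}\label{dac}
\Ann(\Ann(J))=J\quad\text{for every finitely generated ideal }J\text{ of }A.
\end{equation}
We also use the basic facts that coherence passes to localizations, and that annihilators and finite intersections of finitely generated ideals of a coherent ring are finitely generated \cite[Chapter 2]{G}.

We begin with the two known results mentioned in the introduction. The first is due to Matlis \cite{M85}; the second, along with the computation in its proof, is due to Couchot \cite[Theorem 11(1)]{Cou2003}.

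\begin{lemma}\label{loc}
A coherent ring $A$ is semi-regular if and only if $A_{M}$ is semi-regular for all $M\in\Max(A)$.
\end{lemma}

\begin{proof}
Each $A_{M}$ is coherent, and its finitely generated ideals are the $JA_{M}$ with $J$ finitely generated. Since $J$ and $\Ann(J)$ are both finitely generated, their annihilators commute with localization, so $\Ann(\Ann(JA_{M}))=\Ann(\Ann(J))A_{M}$. Hence (\ref{dac}) holds in $A$ if and only if it holds in every $A_{M}$.
\hfill$\Box$\end{proof}

\begin{lemma}\label{quot}
If $(V,M)$ is a chained ring and $0\neq c\in M$, then $V/(c)$ is semi-regular.
\end{lemma}

\begin{proof}
A finitely generated ideal of $V/(c)$ has the form $(a)/(c)$, where $c=ab$ for some $b\in V$. If $t\notin(b)$, then $b\in Mt$ and so $c\in Mta$. As $c\notin Mc$, this gives $ta\notin(c)$. Thus $((c):(a))=(b)$ and, by symmetry, $((c):(b))=(a)$. So the principal ideals $(a)/(c)$ and $(b)/(c)$ are each other's annihilators, which proves both coherence and (\ref{dac}).
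\hfill$\Box$\end{proof}

The next two lemmas give the two implications displayed in the introduction.

\begin{lemma}\label{chain}
Let $A$ be a local ring such that $A/I$ is semi-regular for every finitely generated proper ideal $I$, including $I=0$. Then $A$ is chained.
\end{lemma}

\begin{proof}
Let $x,y$ be nonunits. Since $A$ is coherent, $I:=(x)\cap(y)$ is finitely generated, so $A/I$ satisfies (\ref{dac}). In $A/I$ we have $(\overline{x})\cap(\overline{y})=0$, whence $\Ann(\overline{x}+\overline{y})\subseteq\Ann(\overline{x})$. By (\ref{dac}), $\overline{x}=r(\overline{x}+\overline{y})$ for some $r\in A$. Therefore
\[(1-r)\overline{x}=r\overline{y}\in(\overline{x})\cap(\overline{y})=0.\]
One of $r$ and $1-r$ is a unit, so $y\in I\subseteq(x)$ or $x\in I\subseteq(y)$.
\hfill$\Box$\end{proof}

\begin{lemma}\label{pre}
Let $(R,M)$ be a local ring which is not chained, and assume that $R/(c)$ is chained for all $0\neq c\in M$. Then $M^{2}=0$ and $l(M)=2$.
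\end{lemma}

\begin{proof}
We first show that, for all $x,y\in R$,
\begin{equation}\label{kill}
x\text{ and }y\text{ incomparable}\ \Longrightarrow\ Mx=0.
\end{equation}
Indeed, if $mx\neq0$ with $m\in M$, then $R/(mx)$ is chained, so $y\in(x)$ or $x\in(y,mx)$. In the second case $(1-sm)x\in(y)$ for some $s\in R$, and so $x\in(y)$.

Now fix incomparable elements $x,y$; they are nonzero and lie in $M$. Suppose that $Mz\neq0$ for some $z\in M$. By (\ref{kill}), $z$ is comparable with both $x$ and $y$, and it lies in neither $(x)$ nor $(y)$, since $M$ annihilates these ideals. Hence $x=az$ and $y=bz$ for some $a,b\in R$. Then $a$ and $b$ are incomparable, because $x$ and $y$ are. By (\ref{kill}) again, $x=az\in Ma=0$, a contradiction. So $M^{2}=0$.

Thus $M$ is a vector space over $R/M$, in which $x$ and $y$ are independent. The subspaces of $M/(x)$ are ideals of $R/(x)$, hence totally ordered. So $M/(x)$ has dimension one, and $l(M)=2$.
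\hfill$\Box$\end{proof}

\begin{pot}
For sufficiency, let $I$ be a nonzero finitely generated proper ideal. Under $(\mathcal{C}_{1})$, the Artinian ring $R/I$ is a field or has $M/I$ as its only nonzero proper ideal. In the latter case $\Ann(M/I)=M/I$. So (\ref{dac}) holds in both cases, and $R/I$ is semi-regular. Under $(\mathcal{C}_{2})$, $R/I$ is coherent, and by Lemma~\ref{loc} it suffices to show that $R_{M}/IR_{M}$ is semi-regular for each maximal ideal $M\supseteq I$. If $IR_{M}\neq0$, this is Lemma~\ref{quot}. If $IR_{M}=0$, then $0\neq I\subseteq\Ker(R\rightarrow R_{M})$, and it is part of the hypothesis.

For necessity, let $R$ be residually semi-regular, and hence residually coherent. Let $M\in\Max(R)$ and $0\neq c\in M$. Every quotient of $R_{M}/cR_{M}$ by a finitely generated proper ideal (zero included) has the form $(R/I)_{M/I}$, with $I$ finitely generated and $c\in I\subseteq M$, and is therefore semi-regular by Lemma~\ref{loc}. By Lemma~\ref{chain},
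\begin{equation}\label{key}
R_{M}/cR_{M}\text{ is semi-regular and chained for all }0\neq c\in M.
\end{equation}
Taking $c$ in the kernel, we see that $R_{M}$ itself is semi-regular and chained whenever $\Ker(R\rightarrow R_{M})\neq0$. So, if $R$ is arithmetical, $(\mathcal{C}_{2})$ holds. Otherwise, some $R_{M}$ is not chained, and for this $M$ the map $R\rightarrow R_{M}$ must be injective. By (\ref{key}) and Lemma~\ref{pre}, $M^{2}R_{M}=0$ and $l(MR_{M})=2$. Injectivity gives $M^{2}=0$. Hence $M$ is the only prime ideal of $R$, so $R=R_{M}$ and $(\mathcal{C}_{1})$ holds.
\hfill$\Box$\end{pot}

Neither Matlis' solution of Zaks' conjecture nor Levy's theorem was used above. As observed in \cite{AK}, both follow from Theorem~\ref{main}.

\begin{corollary}[{\cite[Theorem, p.~371]{M85}}]\label{zaks}
The residually semi-regular domains are the Pr\"ufer domains.
\end{corollary}

\begin{proof}
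A domain satisfying $(\mathcal{C}_{1})$ is a field. A domain satisfies $(\mathcal{C}_{2})$ exactly when it is Pr\"ufer, because it embeds in its localizations and Pr\"ufer domains, being coherent, are residually coherent.
\hfill$\Box$\end{proof}

\begin{corollary}[{\cite[Theorem]{Levy}}]
The Noetherian residually semi-regular rings are the Dedekind domains, the principal Artinian rings, and the rings satisfying $(\mathcal{C}_{1})$.
\end{corollary}

\begin{proof}
By Corollary~\ref{zaks}, we need only consider a Noetherian ring $R$ which is not a domain. A Noetherian chained ring is either a discrete valuation domain, where (\ref{dac}) fails, or a principal Artinian local ring, where (\ref{dac}) holds. Since $R$ embeds in no domain, $(\mathcal{C}_{2})$ says that all the $R_{M}$ are of the second kind, that is, $R$ is principal Artinian.
\hfill$\Box$\end{proof}

\section{Examples}

\noindent We close by showing that the hypotheses of Lemma~\ref{chain} cannot be relaxed in either of two natural ways. First, the zero ideal must be included.

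\begin{example}
For a field $k$, the local ring $k[X,Y]/(X,Y)^{2}$ satisfies $(\mathcal{C}_{1})$, so its quotients by nonzero proper ideals are semi-regular. It is not chained, and so it also realizes the situation of Lemma~\ref{pre}.
\end{example}

Second, coherence is essential, although the proof of Lemma~\ref{chain} uses it only for the ideal $(x)\cap(y)$. Couchot exhibited a related phenomenon, namely a non-arithmetical ring whose quotients by finitely generated ideals have self fp-injective total rings of quotients \cite{Cou2009}. The construction below is in the spirit of the embeddings into self fp-injective rings of Menal and V\'amos \cite{MV}. Here $A\ltimes E$ denotes the trivial ring extension, that is, $A\oplus E$ with the product $(a,e)(b,f)=(ab,af+be)$.

\begin{example}
Let $k$ be a field and $A_{0}:=k[[X,Y]]$. Define $A_{n+1}:=A_{n}\ltimes E_{n}$, where $E_{n}$ is the direct sum of the modules $A_{n}/J$ over all finitely generated ideals $J$ of $A_{n}$. The ring $R:=\bigcup_{n}A_{n}$ is local and retracts onto each $A_{n}$. As it maps onto $A_{0}$, it satisfies neither $(\mathcal{C}_{1})$ nor $(\mathcal{C}_{2})$. Nevertheless, (\ref{dac}) holds in $R/I$ for every finitely generated proper ideal $I$.

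To see this, let $J\supseteq I$ be finitely generated and let $y\in R\setminus J$. For large $n$, we have $y\in A_{n}$, $I=I_{n}R$, and $J=J_{n}R$, with $I_{n}\subseteq J_{n}$ finitely generated ideals of $A_{n}$. Let $e\in E_{n}$ be the class of $1$ in the summand $A_{n}/J_{n}$, and put $t:=(0,e)\in A_{n+1}$. Then $tJ=0$, so $t\in(I:J)$. If $yt\in I$, retracting onto $A_{n+1}$ gives $ye\in I_{n}E_{n}$, and projecting onto $A_{n}/J_{n}$ gives $y\in J_{n}$, a contradiction. Hence $y\notin(I:(I:J))$, which proves that $(I:(I:J))=J$.
\end{example}

\end{document}
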